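\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathcal H}

\begin{document}
\begin{center}
{\Large\bf The Exact Threshold for a de Sitter Future in $\gamma$-Gravity\\ and Related $f(R)$ Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Linear analysis tells when an $f(R)$ model has a stable de Sitter point, but not whether the universe reaches it. We settle the second question for $\gamma$-gravity, for all values of the amplitude $\alpha$ and the steepness $n$. As soon as a de Sitter point exists, every solution with dust and radiation that starts from a big bang with $R\to+\infty$ converges to it. This holds in Bianchi types I--VIII, and even at the critical amplitude, where the potential well has zero depth. The proof uses an explicit barrier, valid for any model obeying a convexity condition on $f_R$. It also gives the exact thresholds of the Hu--Sawicki, Starobinsky and Tsujikawa models. Some such condition is needed: we construct a model that passes the usual local viability tests, but whose matter-era solutions all overshoot the stable de Sitter point.
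\end{abstract}

\section{Introduction}
Supernovae, the microwave background and large-scale structure indicate that a long matter era has given way to accelerated expansion. Adding a function $f(R)$ to the Einstein--Hilbert Lagrangian is one of the simplest ways to model this. Well-known choices are those of Hu and Sawicki \cite{HS}, Starobinsky \cite{St} and Tsujikawa \cite{Ts}, and the exponential model \cite{Li}. O'Dwyer et al.\ \cite{OJW} generalized the last one to $\gamma$-gravity,
\begin{equation}\label{gam}
f(R)=-\frac{\alpha R_*}{n}\,\gamma\Big(\frac1n,\Big(\frac R{R_*}\Big)^n\Big),\qquad \alpha,n,R_*>0,
\end{equation}
where $\gamma$ is the lower incomplete gamma function. They plotted the least $\alpha$ for which there is a de Sitter attractor. Boko et al.\ \cite{BHT} listed six critical points, or families of them, for this model and discussed their linear stability. They also introduced a power-law model $f_*(R)$.

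These analyses are local. So are the viability conditions of Amendola et al.\ \cite{AGPT}, who point out that the basins of attraction are hard to identify. Two things can go wrong after the matter era: the solution can hit a curvature singularity \cite{Fr}, or it can roll through the potential well and leave it. Phase portraits and numerical integrations exist for particular models \cite{GF,CDKS}, and Chakraborty \cite{Ch} has formulated a closed dynamical system for the general Hu--Sawicki model. Alho et al.\ \cite{ACU,ALM} obtained rigorous global results for $R+\alpha R^2$, and Chattopadhyay and Sengupta \cite{CS} applied Lyapunov functions to $R+\alpha R^n$. MacNay \cite{Ma} proved convergence to de Sitter space for confining potentials and for solutions already trapped in a well. Trapping by energy cannot decide the question near the critical amplitude, where the depth of the well tends to zero.

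In this paper we prove that in $\gamma$-gravity the threshold for \emph{reaching} a de Sitter point from the big bang equals the threshold for its \emph{existence} (Theorem \ref{tgam}). This follows from a model-independent criterion (Theorem \ref{tgen}), which also covers the other standard models (Theorem \ref{tother}). For a general $f$, existence and stability do not imply that the point is reached (Theorem \ref{tcounter}).

Section 2 gives the field equations and Section 3 the general theory. Section 4 treats $\gamma$-gravity, Section 5 treats the other models, and Section 6 concludes.

\section{Field equations in $R+f(R)$ gravity}
In units $\kappa^2=1$ the action is $\int d^4x\sqrt{-g}\,\{\frac12[R+f(R)]+L_m\}$. Define
\begin{equation}
\phi=1+f_R,\quad U=Rf_R-f,\quad V=\frac U{\phi^2},\quad W=R\phi-2U,\quad m=\frac{Rf_{RR}}\phi .
\end{equation}
We call $f$ \emph{admissible} on $I=(R_-,\infty)$ if it is smooth there with $f_{RR}>0$, $\phi>0$ and $U>0$, and if it has a finite limit as $R\to\infty$. By convexity $f_R<0$ and $Rf_R\to0$. Hence $\phi\uparrow1$, $U$ has a finite positive limit, and $W\to+\infty$. We use $\phi\in(\phi_-,1)$ as a coordinate on $I$. With a prime for $d/d\phi$,
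\begin{equation}\label{der}
U'=R,\qquad V'=W/\phi^3,\qquad W'=\phi(1-m)/f_{RR}.
\end{equation}
In particular $P(\phi)=\int_\phi^1W\,d\phi$ is finite. It is positive near $\phi=1$ and tends to $0$ there.

A \emph{solution} will mean an expanding spacetime of Bianchi type I--VIII with $R\in I$, containing comoving dust $\rho_m>0$ and radiation $\rho_r\ge0$. This includes the flat and open FLRW universes. Let $H=\dot a/a$ be the mean Hubble rate, $N=\ln a$, and $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$ the shear scalar. In these Bianchi types ${}^3\!R\le0$ \cite{Wa}, so $\Sigma=\sigma^2-\frac12{}^3\!R\ge\sigma^2$. We have $\rho_m\propto a^{-3}$ and $\rho_r\propto a^{-4}$. With $\rho=\rho_m+\rho_r$, the constraint and the trace equation are
\begin{align}
3\phi H^2+3H\dot\phi&=\tfrac12U+\rho+\phi\Sigma,\label{fr}\\
3(\ddot\phi+3H\dot\phi)&=\rho_m-W.\label{tr}
\end{align}
The right side of (\ref{fr}) is positive. So $H$ stays positive, it is the unique positive root of (\ref{fr}), and
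$\HH=H+\dot\phi/(2\phi)>0$. Differentiating (\ref{fr}) and using (\ref{tr}) gives
\begin{equation}\label{sig}
\frac d{dt}(a^2\Sigma)=-a^2\HH\,(R-6\dot H-12H^2+2\Sigma)=-4\HH a^2\sigma^2 ,
\end{equation}
where the last step uses $R=6\dot H+12H^2+2\sigma^2+{}^3\!R$.

In the flat FLRW case $\Sigma=0$, and (\ref{fr})--(\ref{tr}) give a smooth autonomous system for $(\phi,\dot\phi,\rho_m,\rho_r)$. The first equality in (\ref{sig}) shows that its solutions satisfy $R=6\dot H+12H^2$, so they solve the full field equations. The critical points are the \emph{de Sitter points}
\begin{equation}\label{ds}
W=0,\qquad \dot\phi=\rho=0,\qquad H^2=R/12 .
\end{equation}
A \emph{big-bang solution} is a solution with $a\to0$ and $R\to+\infty$ towards the past.

\section{Global dynamics in general $f(R)$ gravity}
Throughout this section $f$ is admissible.

\subsection{An energy that excludes future singularities}
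Let
\begin{equation}\label{J}
J=\tfrac32\dot\phi^2+\rho_m(1-\phi)-P(\phi).\qquad\text{By (\ref{tr}),}\qquad
\frac{dJ}{dN}=-9\dot\phi^2-3\rho_m(1-\phi)<0 .
\end{equation}
This is the energy in Frolov's effective potential \cite{Fr}, measured from the singular value $\phi=1$.

\begin{lemma}\label{lJ}
Every big-bang solution has $J<0$ at all times.
\end{lemma}
\begin{proof}
Otherwise $J>0$ at all early times. Put $M=a^3\rho_m$. At early times $P>0$, so
\[
\frac{d(a^3J)}{dN}=-a^3\big(\tfrac92\dot\phi^2+3P\big)\le0,\qquad
\frac{d(a^6J)}{dN}=a^6\big(3\rho_m(1-\phi)-6P\big)\le3Ma^3(1-\phi).
\]
The first relation gives $a^3J\ge c>0$ for small $a$. Take $a_1$ so small that also $M(1-\phi)\le c/2$ for $a\le a_1$. Integrating the second relation gives $a^6J\ge ca_1^3/2$ for $a\le a_1$. Hence $|\dot\phi|\ge c'a^{-3}$ for small $a$.

By (\ref{sig}) and $\sigma^2\le\Sigma$, the quantity $a^6\phi^2\Sigma$ is nondecreasing, so $\Sigma=O(a^{-6})$ as $a\to0$. Then (\ref{fr}) gives $H\le C|\dot\phi|$. Thus $d\phi/dN$ has a fixed sign and stays away from zero as $N\to-\infty$. This is impossible because $\phi$ is bounded.
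\end{proof}

The next lemma adapts the no-hair arguments of \cite{Wa,Re,Ma}.

\begin{lemma}\label{lconv}
Suppose that $J(t_0)<0$ and that $\phi$ stays bounded away from $\phi_-$ for $t\ge t_0$. Then the solution exists for all $t\ge t_0$, and $\dot\phi$, $\rho$, $\Sigma$ and $W$ tend to zero. If the zeros of $W$ are isolated, the solution converges to a de Sitter point.
\end{lemma}
\begin{proof}
From $J\le J(t_0)$ we get $P(\phi)\ge|J(t_0)|$. So $\phi$ stays in a compact part of $(\phi_-,1)$ and $\dot\phi$ is bounded. Since $\rho$ and $a^2\Sigma$ do not increase, (\ref{fr}) confines $H$ between two positive constants. The second fundamental form is then bounded, so the spatial metric and its inverse are bounded on finite time intervals. The solution therefore continues for all time, and $\rho,\Sigma\to0$.

By (\ref{J}), $\int^\infty\dot\phi^2dt<\infty$. As $\ddot\phi$ is bounded, $\dot\phi\to0$. Integrating (\ref{tr}) over $[t,t+1]$ gives $W\to0$. If the zeros of $W$ are isolated, $\phi$ converges, and (\ref{fr}) gives $H^2\to U/(6\phi)=R/12$.
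\end{proof}

\subsection{A barrier against overshooting}
It remains to bound $\phi$ from below. For this we use the Einstein-frame energy $E=V+3\dot\phi^2/(2\phi^3)$. Equations (\ref{tr}) and (\ref{fr}) give
\[
\dot E=\frac{\rho_m\dot\phi-9\HH\dot\phi^2}{\phi^3},\qquad 6\HH^2\ge\phi E .
\]
On any arc where $\dot\phi<0$ we therefore have
\begin{equation}\label{HJ}
\frac{d\sqrt E}{d\phi}\ge\frac3{2\phi}\sqrt{E-V}.
\end{equation}
In flat FLRW vacuum this is an equality, the Hamilton--Jacobi equation of \cite{SB}, whose separatrices are studied in \cite{AMMV}. Matter, shear and negative spatial curvature all enter with the favourable sign.

We call $\phi_b\in(\phi_-,1)$ a \emph{barrier point} if $W(\phi_b)\le0$ and some positive $S\in C^1[\phi_b,1]$ satisfies
\begin{equation}\label{bar}
S(\phi_b)^2=V(\phi_b),\qquad V\le S^2-\tfrac49\phi^2S'^2\quad\text{on }[\phi_b,1).
\end{equation}

\begin{lemma}\label{lbar}
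Let $\phi_b$ be a barrier point and $\phi(t_0)>\phi_b$. Suppose that the solution later enters $\phi<\phi_b$, and let $t_1$ be the first entry time. Then $c=\sqrt{E(t_1)}-S(\phi_b)$ is positive, and on $[t_0,t_1]$
\[
\sqrt E\ge S+c,\qquad \dot\phi\le-c\sqrt{2\phi_b^3/3}.
\]
\end{lemma}
\begin{proof}
If $\dot\phi(t_1)=0$, then (\ref{tr}) gives $\ddot\phi(t_1)>0$ and there is no entry. So $\dot\phi(t_1)<0$ and $c>0$. Now go backwards from $t_1$. As long as $\dot\phi<0$ and $\sqrt E>S$, (\ref{HJ}) and (\ref{bar}) give
\[
\frac{d\sqrt E}{d\phi}\ge\frac3{2\phi}\sqrt{S^2-V}\ge S'.
\]
Since $\phi$ increases backwards, $\sqrt E\ge S+c$. Then $E-V\ge c^2$, which is the bound on $\dot\phi$. So neither strict inequality can fail in $[t_0,t_1]$.
\end{proof}

\subsection{Construction of the barrier}
\begin{lemma}\label{lS}
A barrier point exists under either of the following conditions.
\begin{itemize}
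\item[(a)] $V\to+\infty$ as $\phi\downarrow\phi_-$.
\item[(b)] There are $R_b\in I$ and $q\in(0,1)$ such that $|f_R|^{-q}$ is convex on $[R_b,\infty)$ and
\begin{equation}\label{crit}
W(R_b)\le0,\qquad m(R_b)\ge1,\qquad \frac{1+q}{1-q}\,\phi(R_b)\le\frac{27}{20}.
\end{equation}
\end{itemize}
In case (b) the barrier point is $\phi_b=\phi(R_b)$.
\end{lemma}
If $|f_R|$ is log-concave, the convexity condition and the last inequality in (\ref{crit}) hold automatically with $q=1/7$.

\begin{proof}
(a) $V$ is bounded near $\phi=1$. Take $S$ to be a large constant and $\phi_b$ the largest point where $V=S^2$.

(b) \emph{Step 1: a bound on the potential.} Write
\[
\epsilon=\frac{1-\phi_b}{\phi_b},\qquad \phi=\phi_by,\qquad y=1+\epsilon z,\qquad 0\le z\le1,\qquad Q=\frac{1+q}{1-q}.
\]
Then $|f_R|=(1-\phi_b)(1-z)$. Note that $R_b>0$ because $m(R_b)\ge1$. A convex function lies above its tangent, so
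\[
(1-z)^{-q}\ge1+\frac{q\,m(R_b)}\epsilon\Big(\frac R{R_b}-1\Big).
\]
Hence $R/R_b\le1+\epsilon\xi(z)$, where $\xi(z)=[(1-z)^{-q}-1]/q$. The condition $W(R_b)\le0$ means $U_b\ge R_b\phi_b/2$. Integrating $U'=R$ therefore gives
\[
\frac U{U_b}\le1+2\epsilon\int_0^z(1+\epsilon\xi)\,dz=y^2+2\epsilon^2\int_0^z(\xi-z)\,dz .
\]
At $z=1$ we have $2\int_0^1(\xi-z)\,dz=Q$. By the binomial series, $2\int_0^z(\xi-z)\,dz=Q\sum_{j\ge3}w_jz^j$, with $w_j>0$, $\sum w_j=1$ and
\[
w_3=\frac{1-q}3\le\frac13,\qquad w_4=\frac{(1-q)(2+q)}{12}\le\frac16,\qquad w_5=\frac{(1-q)(2+q)(3+q)}{60}\le\frac1{10}.
\]
Since $\sum w_jz^j\le z^6+\sum_{j=3}^5w_j(z^j-z^6)$, we obtain
\begin{equation}\label{Vb}
\frac V{V_b}\le1+\frac{\epsilon^2}{y^2}\,Q\,g(z),\qquad g(z)=\frac{z^3}3+\frac{z^4}6+\frac{z^5}{10}+\frac{2z^6}5\le z^3 .
\end{equation}

\emph{Step 2: the function $S$.} Set
\begin{equation}\label{Sdef}
k(z)=2z-\frac{3z^2+7z^5}{10},\qquad K(z)=\int_0^zk\,dz,\qquad
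S=\sqrt{V_b}\;\frac{1+\frac32\epsilon z+\frac32\epsilon^2K}{y^{3/2}} .
\end{equation}
Then $S>0$, $S(\phi_b)^2=V_b$, and
\[
S+\tfrac23\phi S'=\sqrt{V_b}\,\frac{1+\epsilon k}{y^{1/2}},\qquad
S-\tfrac23\phi S'=\sqrt{V_b}\,\frac{1+\epsilon(2z-k)+\epsilon^2(3K-zk)}{y^{3/2}} .
\]
Here $3K-zk=z^2+\frac7{20}z^6$. Multiplying the two expressions gives
\begin{equation}\label{ST}
\frac{S^2-\frac49\phi^2S'^2}{V_b}=1+\frac{\epsilon^2}{y^2}(T_0+\epsilon T_1),
\end{equation}
where
\[
T_0=z^2+\tfrac7{20}z^6-(k-z)^2,\qquad T_1=k\,\big(z^2+\tfrac7{20}z^6\big).
\]

\emph{Step 3: comparison.} Expanding gives $100\,T_0=z^3(60-9z+175z^3-42z^4-49z^7)$, and so
\[
T_0-\tfrac{27}{20}g=\frac{z^3(1-z)}{200}\Big[(2z-1)^2(31z+16)+14+58z^3+98(z^4+z^5+z^6)\Big]\ge0 .
\]
Also $k\ge z(17-7z^4)/10$, so
\[
T_1\ge\frac{z^3}{200}\,(340-21z^4-49z^8)\ge\tfrac{27}{20}z^3\ge\tfrac{27}{20}g .
\]
As $1+\epsilon=1/\phi_b$, condition (\ref{crit}) gives $T_0+\epsilon T_1\ge\frac{27}{20}(1+\epsilon)g\ge Qg$. Together with (\ref{Vb}) and (\ref{ST}), this proves (\ref{bar}).
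\end{proof}

\subsection{From the big bang to de Sitter space}
\begin{theorem}\label{tgen}
Let $f$ be admissible and satisfy (a) or (b), and let the zeros of $W$ be isolated. Then every big-bang solution exists for all future time, satisfies $\phi\ge\phi_b$, and converges to a de Sitter point, with shear and spatial scalar curvature tending to zero.

The same holds for $t\ge t_0$ for any solution which at $t_0$ has $\phi>\phi_b$, $J<0$, and either $\dot\phi\ge0$ or $E\le S^2$.
\end{theorem}
\begin{proof}
On a big-bang solution, Lemma \ref{lJ} gives $\frac32\dot\phi^2<P(\phi)$, and $P(\phi)\to0$ towards the past. If the solution entered $\phi<\phi_b$, Lemma \ref{lbar} would keep $|\dot\phi|$ away from zero at all earlier times. So $\phi\ge\phi_b$, and Lemma \ref{lconv} applies. In the second statement, Lemma \ref{lbar} excludes an entry directly.
\end{proof}

For a flat FLRW big-bang solution, $J<0$ and $\phi\ge\phi_b$ give $1-\phi=O(1/\rho_m)$ and $\dot\phi=O(1)$. By (\ref{fr}),
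\[
3H^2/\rho=1+O(\rho_m^{-1/2})\qquad\text{as }\rho_m\to\infty,
\]
with constants depending only on $f$. These solutions thus have the standard radiation and matter eras. We now check that they exist.

\begin{lemma}\label{lex}
For every admissible $f$ and all values of $a^3\rho_m>0$ and $a^4\rho_r\ge0$, there is a flat FLRW big-bang solution.
\end{lemma}
\begin{proof}
Only large $R$ matters. We may therefore change $U$ away from $\phi=1$ so that $U>0$ and $U''>0$ on $[0,1)$. Then (a) holds.

For large $j$, start a solution at $\rho_m=j$ with $\dot\phi=0$, at the largest $\phi$ where $W=j$. It has $J<0$. By Lemmas \ref{lbar} and \ref{lconv} it is future global with $\phi\ge\phi_b$, and $\frac32\dot\phi^2+\rho_m(1-\phi)\le\max_{[\phi_b,1]}P$. On compact $N$-intervals, $H$ lies between positive constants independent of $j$.

We claim that $\limsup_jJ_j(N_1)<0$ for each $N_1$. Otherwise (\ref{J}) gives $\int_{N_1-1}^{N_1}(1-\phi_j)\,dN\to0$ along a subsequence. The $\phi_j$ are uniformly Lipschitz, so $\phi_j\to1$ and $W\to\infty$ uniformly on this interval. By (\ref{tr}) this contradicts the bound on $\dot\phi$.

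So for $N\ge N_1$ and large $j$, the $\phi_j$ stay in a fixed compact part of $(\phi_-,1)$. By the Arzel\`a--Ascoli theorem, a diagonal subsequence converges to a solution defined for all $N\in\mathbb R$. On it $\rho_m(1-\phi)$ is bounded, so $R\to\infty$ as $a\to0$.
\end{proof}

\section{Global stability analysis of the $\gamma$-gravity model}
\subsection{Critical points}
Put $x=R/R_*$ and write $f=-\alpha R_*G(x)$. Primes on functions of $x$ denote $d/dx$. Define
\[
Z=\frac{2G}x-G',\qquad s=-\frac{xG''}{G'},\qquad B=x^2Z'=(2+s)xG'-2G .
\]
Then
\begin{equation}\label{fam}
W=R(1-\alpha Z),\qquad \frac{dW}{dR}=\phi-s(1-\phi),\qquad m=\frac{s(1-\phi)}\phi,\qquad B'=-x^2G'''.
\end{equation}
The de Sitter points are the roots of $Z=1/\alpha$. Linearizing (\ref{tr}) at such a point gives the known eigenvalues \cite{AGPT}
\[
-3,\qquad-4,\qquad\tfrac12\big(-3\pm\sqrt{25-16/m}\big).
\]
At a root, $\phi(1-m)=-\alpha xZ'$. So it is a sink if $Z'<0$ and a saddle if $Z'>0$.

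For the model (\ref{gam}),
\[
G'=e^{-x^n},\qquad s=nx^n,\qquad G'''=nx^{n-2}(nx^n+1-n)e^{-x^n}.
\]
Moreover $Z(0^+)=1$, $Z(\infty)=0$, $B(0^+)=0$ and $B(\infty)<0$.

If $n\le1$, then $B<0$ and $Z$ is decreasing. In this case we put $x_c=0$.

If $n>1$, then $B$ first increases and then decreases. So $Z$ has a single critical point $x_c$, which is a nondegenerate maximum. Put $\alpha_c=1/Z(x_c)$. At $\alpha=\alpha_c$ both $W$ and $dW/dR$ vanish at $x_c$. Thus $x_c$ and $\alpha_c$ are determined by
\begin{equation}\label{ac}
(2+nx_c^n)\,x_c\,e^{-x_c^n}=\frac2n\,\gamma\Big(\frac1n,x_c^n\Big),\qquad
\alpha_c(n)=\frac{e^{x_c^n}}{1+nx_c^n}.
\end{equation}
Since $1<Z(x_c)<2$, we have $\frac12<\alpha_c<1$. The critical points are as follows.

\medskip\noindent
$\bullet$ $n>1$ and $\alpha<\alpha_c$, or $n\le1$ and $\alpha\le1$: there is none.\\
$\bullet$ $n>1$ and $\alpha=\alpha_c$: one degenerate point $x_d=x_c$, with $m=1$.\\
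$\bullet$ $n>1$ and $\alpha_c<\alpha<1$: a saddle $x_s<x_c$ and a sink $x_d>x_c$.\\
$\bullet$ $n>1$ and $\alpha\ge1$, or $n\le1$ and $\alpha>1$: one sink $x_d>x_c$.

\medskip
In the notation of \cite{BHT}, these are the members of the family $A_1$ that satisfy the constraints. The points $A_3,\dots,A_6$ of that paper have $f_R=-\alpha$, so they lie on the boundary $R=0$. At $A_2$ the Friedmann constraint forces $\phi=0$.

\subsection{The fate of the big-bang solutions}
\begin{theorem}\label{tgam}
Consider $\gamma$-gravity with dust and radiation in Bianchi types I--VIII.
\begin{itemize}
\item[(i)] Let $n>1$ and $\alpha\ge\alpha_c(n)$, or let $n\le1$ and $\alpha>1$. Then every big-bang solution exists for all future time and converges to the de Sitter point $R=x_dR_*$. At all times it has $R\ge x_cR_*$, $1+f_R>0$ and $f_{RR}>0$.
\item[(ii)] For all other $(\alpha,n)$ there is no de Sitter point, and $R$ comes arbitrarily close to $0$ on every big-bang solution.
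\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $n>1$. Besides the fact that $G$ is analytic and bounded with $G'>0$, we use only three properties, where $s_c=s(x_c)$:
\begin{itemize}
\item[(P1)] $Z$ attains its maximum at $x_c>0$ and decreases strictly to $0$ beyond it.
\item[(P2)] $s>0$ on $[x_c,\infty)$.
\item[(P3)] $(G')^{-q}$ is convex for some $q\in(0,1)$ with $\dfrac{1+q}{1-q}\,\dfrac{s_c}{1+s_c}\le\dfrac{27}{20}$.
\end{itemize}
Property (P3) holds with $q=1/7$ because $G'$ is log-concave.

At $\alpha=\alpha_c$, (\ref{fam}) gives $W=0$, $\phi=s_c/(1+s_c)$ and $m=1$ at $x_c$. Raising $\alpha$ lowers $W(x_c)$ and $\phi(x_c)$, and it raises $m(x_c)$ as long as $\phi(x_c)>0$. In that range $U(x_c)\ge R\phi/2>0$, and $U$ increases with $R$. So $f$ is admissible on an open interval containing $[x_cR_*,\infty)$, and condition (b) holds with $R_b=x_cR_*$.

For larger $\alpha$, $\phi$ vanishes at some $x_0\ge x_c$ with $x_0>0$. The same is true for $n\le1$ and $\alpha>1$. On $(x_c,x_0)$ we have $\phi<0$, hence $dW/dR<0$. Also $W(x_c)<0$ if $n>1$, and $W(0)=0$ if $n\le1$. In both cases $U(x_0)=-W(x_0)/2>0$. So $f$ is admissible on $(x_0R_*,\infty)$, and condition (a) holds.

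Theorem \ref{tgen} now applies, and $x_d$ is the only positive zero of $W$ with $x\ge x_c$.

(ii) Here $\alpha\le1$, so $f$ is admissible on $(0,\infty)$, and $W>0$ there. If $R$ stayed away from $0$, Lemmas \ref{lJ} and \ref{lconv} would produce a zero of $W$.
\end{proof}

At $\alpha=\alpha_c$ the potential $V$ is strictly increasing and has no well at all. Friction alone brings every big-bang solution to rest at its inflection point.

\section{Stability analysis of other models}
\subsection{The $f_*(R)$ model}
The power-law model of \cite{BHT} is $f_*=R_*[-\alpha+1/(1+\beta x)]$ with $\beta>0$. We take $\alpha\ge1$, which includes the values plotted there. The function $\phi$ vanishes at $x_0=(\sqrt\beta-1)/\beta$, and $U$ has the strict minimum $(\alpha-1)R_*$ at $R=0$. For $R>0$ we have $d^2W/dR^2=-Rf_{RRR}>0$.

Suppose that $\alpha>1$, or that $\alpha=1$ and $\beta>1$. Then $U>0$ on $[x_0,\infty)$, so (a) holds. The function $W=R\phi-2U$ is negative for $x_0\le x\le\max(0,x_0)$ and convex afterwards, so it has exactly one zero. By Theorem \ref{tgen}, every big-bang solution converges to this de Sitter point.

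If $\alpha=1$ and $\beta\le1$, then $W=0$ and $dW/dR\ge0$ at $R=0$, so there is no de Sitter point.

\subsection{The Tsujikawa, Hu--Sawicki and Starobinsky models}
\begin{theorem}\label{tother}
Let $f=-\alpha R_*G(x)$, where $G$ is one of
\[
\tanh x,\qquad \frac{x^n}{1+x^n}\quad(n>1),\qquad 1-(1+x^2)^{-n}\quad(n\ge1).
\]
Put $\alpha_c=1/\max Z$. If $\alpha\ge\alpha_c$, every big-bang solution exists for all future time and converges to the de Sitter point of largest curvature. If $\alpha<\alpha_c$, there is no de Sitter point.
\end{theorem}
The Hu--Sawicki model with $n=1$ is a rescaling of $f_*$ with $\alpha=1$, and was treated above.

\begin{proof}
It suffices to check (P1)--(P3).

$\bullet$ \emph{Tsujikawa.} Here $G'''=2(3\tanh^2x-1)/\cosh^2x$ changes sign once, $s=2x\tanh x>0$, and $G'$ is log-concave. The argument is the same as for $\gamma$-gravity.

$\bullet$ \emph{Hu--Sawicki.} With $\tau=n/(1+x^n)$,
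\[
s=n+1-2\tau,\qquad B=-G\,[2\tau^2-(n+3)\tau+2].
\]
As $x$ grows, $B$ passes from positive to negative only at the smaller root
\[
\tau_c=\tfrac14\big(n+3-\sqrt{(n-1)(n+7)}\big)<1 .
\]
As $Z$ vanishes at $0$ and $\infty$ and is positive for large $x$, (P1) holds. The function $s$ increases with $x$ and $s_c=2/\tau_c-2>0$, so (P2) holds.

Take $q=1/(n+1)$. Then $(G')^{-q}$ is a positive multiple of $x\,\psi(1/x)$, with $\psi(u)=(1+u^n)^{2/(n+1)}$. This $\psi$ is the $\ell^n$ norm of $(1,u)$ raised to a power at least $1$. So $\psi$ is convex, and hence so is $x\psi(1/x)$. Since $n=(s_c^2+s_c+2)/(s_c+2)$, the inequality in (P3) becomes $7s_c^3-6s_c^2-39s_c+54\ge0$. It follows from the identity
\[
27\,(7s^3-6s^2-39s+54)=(5s-9)^2(7s+18)+14s^3+18s^2 .
\]

$\bullet$ \emph{Starobinsky.} With $v=x^2/(1+x^2)$ we have $s=2(n+1)v-1$. Taylor's formula for $(1-v)^{-n}$ gives
\[
B=2n(n+1)v^2(1-v)^n\,(2-\Psi),\qquad \Psi=\int_0^1\frac{(1-\theta)\,d\theta}{(1-\theta v)^{n+2}} .
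\]
The function $\Psi$ increases with $v$ and with $n$, and equals $2$ at $n=1$, $v=3/4$. At $v=1/(2n+2)$ it is at most $\frac12(1+\frac1{2n+1})^{n+2}\le e/2<2$. So $B$ changes sign exactly once, at a point with $0<s_c\le(3n+1)/2$. This gives (P1) and (P2).

Take $q=1/(2n+1)$. Then $(G')^{-q}$ is a positive multiple of $x\psi(1/x)$, with the convex function $\psi(u)=(1+u^2)^{(n+1)/(2n+1)}$. Finally,
\[
\frac{1+q}{1-q}\,\frac{s_c}{1+s_c}\le\frac{n+1}n\cdot\frac{3n+1}{3n+3}\le\frac43<\frac{27}{20}.\qedhere
\]
\end{proof}

For example, for $G=x^2/(1+x^2)$ the existence bound $\alpha\ge8/(3\sqrt3)$ of \cite{St} is exactly the condition for the matter era to end in de Sitter space.

\subsection{A model that misses its stable de Sitter point}
Let $r=-R\phi/(R+f)$. The conditions of \cite{AGPT} for a matter era followed by de Sitter expansion ask for a curve $m(r)$ that starts at $(r,m)=(-1,0^+)$ with $dm/dr>-1$ and reaches $r=-2$ with $0<m\le1$. We show that they cannot replace the hypothesis of Theorem \ref{tgen}.

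\begin{theorem}\label{tcounter}
There is an $f$, admissible on $(0,\infty)$ and with $f(0)=0$, that has a de Sitter sink $R_d$, a saddle $R_s<R_d$, and the following properties.
\begin{itemize}
\item[(i)] On $[R_d,\infty)$ one has $0<m<1$, and $r$ increases from $-2$ to $-1$. As $r\to-1$, both $m$ and $dm/dr$ tend to $0$.
\item[(ii)] Every flat FLRW big-bang solution with dust alone falls below $R_s$, and does not return to $R_s$ while $R$ remains positive.
\end{itemize}
\end{theorem}
\begin{proof}
Start from $\gamma$-gravity with $n=2$, $R_*=1$ and $\alpha$ slightly above $\alpha_c$. The saddle $\phi_s$ and the sink $\phi_d$ tend to a common value $\phi_c\in(0,1)$ as $\alpha\downarrow\alpha_c$. Keep $V$ for $\phi\le\phi_d$, and continue it smoothly so that
\[
V''>0\ \text{ on }[\phi_d,1),\qquad V'=\delta\ell\ \text{ on }[\phi_d+\eta,1),\qquad \ell=1-\ln(1-\phi).
\]
This is possible because $V'(\phi_d)=0<V''(\phi_d)$. We first take $\delta$ small, and then $\eta$ and $\alpha-\alpha_c$ small depending on $\delta$. The positive constants $c,c_1,C$ below are independent of these choices. The formulas $U=\phi^2V$, $R=U'$ and $f=R(\phi-1)-U$ define an admissible $f$, since $U''>0$.

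(i) On $[\phi_d,1)$ the function $W=\phi^3V'$ has positive derivative, so $0<m<1$ by (\ref{der}). Next,
\[
r=-1-\frac1{1+W/U},\qquad \Big(\ln\frac WU\Big)'=\frac1\phi+\frac{V''}{V'}-\frac{V'}V .
\]
On $(\phi_d,\phi_d+\eta]$ the last term is $O(\delta)$. Beyond that interval it is smaller than $V''/V'=1/[(1-\phi)\ell]$, because $(1-\phi)\ell^2$ is bounded. So $r$ increases. As $R\to\infty$, $m$ and $dm/dR$ decay exponentially, while $dr/dR\sim V(1)/R^2$. This proves (i).

(ii) Fix $\phi_a$ slightly below $\phi_c$. By Lemma \ref{lJ}, $J<0$. While $\phi\ge\phi_d$ we have $P\le C\delta$, hence $|\dot\phi|\le C\sqrt\delta$ and $\rho_m(1-\phi)\le C\delta$. By Lemma \ref{lconv} the solution reaches $(1+\phi_c)/2$ and then $\phi_d+\eta$. Call the first such times $t_0$ and $t_1$. Then $\rho_m(t_0)\le C\delta$ and $t_1-t_0\ge c/\sqrt\delta$. For $t\ge t_0$, (\ref{fr}) gives $c\le H\le C$ as long as $\phi\ge\phi_a$. Consequently $\rho_m\le\delta^4$ from the time $\bar t=(t_0+t_1)/2$ on.

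On $[\bar t,t_1]$ we have $W\ge c\delta$, so (\ref{tr}) gives $\frac d{dt}(a^3\dot\phi)\le-c\delta a^3$. Integrating,
\[
\dot\phi(t_1)\le Ce^{-c/\sqrt\delta}-c\delta .
\]
For $\alpha$ close to $\alpha_c$ we have $W\ge-\delta^4$ everywhere, so $\frac d{dt}(a^3\dot\phi)\le\delta^4a^3$ after $t_1$. Hence $\dot\phi\le-2c_1\delta$ on $[t_1,t_1+1]$, as long as $\phi\ge\phi_a$. The solution therefore passes $\phi_e=\phi_c-c_1\delta$, which lies between $\phi_a$ and $\phi_s$.

At $\alpha=\alpha_c$ the zero of $W$ at $\phi_c$ is exactly double. So for $\alpha$ close to $\alpha_c$,
\[
P(\phi_e)-P(\phi_s)=\int_{\phi_e}^{\phi_s}W\,d\phi\ge c\delta^3>\delta^4 .
\]
Suppose that the solution returned to $\phi_s$. It would first have a turning point with $\phi\le\phi_e$. Since $W>0$ below $\phi_s$, at that point $J\le\delta^4-P(\phi_e)<-P(\phi_s)$. But $J\ge-P(\phi_s)$ whenever $\phi=\phi_s$, and $J$ is decreasing. This is a contradiction.
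\end{proof}

\section{Conclusion}
We have replaced the local stability analysis of $\gamma$-gravity by a global one, valid for every $\alpha$ and $n$. A universe that starts from a big bang with $R\to+\infty$ ends in de Sitter space exactly when $\alpha\ge\alpha_c(n)$ for $n>1$, with $\alpha_c$ given by (\ref{ac}), and exactly when $\alpha>1$ for $n\le1$. The threshold does not depend on the amounts of dust, radiation or shear. The same barrier settles the Tsujikawa, Hu--Sawicki and Starobinsky models, and Theorem \ref{tcounter} shows that the local conditions alone could not have given these results.

The results concern homogeneous solutions and do not cover closed universes. We have not treated $f_*$ with $\alpha<1$, and we do not claim that the constant $27/20$ in the general criterion is optimal.

\end{document}
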